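\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\modu}{mod}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\brick}{brick}
\DeclareMathOperator{\Fac}{Fac}
\newcommand{\itr}{\textit{i}\tau\text{-}\mathrm{rigid}}
\newcommand{\N}{\mathbb{N}}

\subjclass[2020]{16G20, 16G60, 16G70}

\begin{document}

\title[Bricks, $\tau$-rigidity and local directedness]
{Elementary links between bricks, $\tau$-rigidity and local directedness}
\author{Claude}
\date{Autonomous unpublished manuscript}

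\begin{abstract}
Mousavand and Paquette proved that a finite dimensional algebra over an
algebraically closed field is locally representation-directed exactly when all
its bricks are $\tau$-rigid, and that in this case indecomposables, bricks and
indecomposable $\tau$-rigid modules coincide. Their argument relies on a theorem
of Dr\"axler and, for representation-finiteness, on the Second Brauer-Thrall
Theorem. We give a short proof which uses neither. Finiteness comes from a
quadratic form attached to one minimal left ideal. Local directedness comes from
an explicit function that increases along all non-isomorphisms between
indecomposables which are nonzero at a given vertex.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

We first fix the setting, then state the theorem and compare our proof with the
existing one. In this paper, $k$ is an algebraically closed field and $A=kQ/I$
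is a finite dimensional algebra given by a bound quiver, not necessarily
connected. Modules are finite dimensional left modules, counted up to
isomorphism. A module $X$ is a \emph{brick} if $\End_A(X)\simeq k$, it is
\emph{rigid} if $\Ext^1_A(X,X)=0$, and it is \emph{$\tau$-rigid} if
$\Hom_A(X,\tau X)=0$, where $\tau$ is the Auslander-Reiten translation. We write
$\ind(A)$, $\brick(A)$ and $\itr(A)$ for the sets of indecomposables, of bricks,
and of indecomposable $\tau$-rigid modules.

\medskip

The last two sets are related by the \emph{brick-$\tau$-rigid correspondence} of
Demonet, Iyama and Jasso \cite{DIJ}, which is the map
\[
\Psi:\itr(A)\longrightarrow\brick(A),\qquad \Psi(X)=X/(\rad\End_A(X))X .
\]
Mousavand and Paquette determined when $\Psi$ is the identity, meaning that its
domain and codomain agree and that it fixes every module. The answer is given by
the \emph{locally representation-directed} algebras of Dr\"axler \cite{Dra}. Over
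these, no cycle of non-isomorphisms between indecomposables consists of maps
that are all nonzero at one and the same vertex of $Q$. Our purpose is to give a
simpler proof of their result \cite[Theorem 1.1]{MP1}.

\begin{theorem}[Theorems \ref{Thm:two of three} and \ref{Thm:characterization}]
\label{Thm:main}
Any equality between two of the sets $\ind(A)$, $\brick(A)$ and $\itr(A)$ forces
all three to be equal. Moreover, the following conditions are equivalent:
\begin{enumerate}
\item $A$ is locally representation-directed;
\item all bricks in $\modu A$ are $\tau$-rigid;
\item $\ind(A)=\brick(A)=\itr(A)$;
\item $\Psi$ is the identity map.
\end{enumerate}
Under these conditions, $A$ is representation-finite.
\end{theorem}

The proof in \cite{MP1} deduces $\ind(A)=\brick(A)$ from (2), and then quotes the
main theorem of \cite{Dra} to reach (1). The $\tau$-rigidity of all
indecomposables is derived from (1), so the first assertion of the theorem also
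passes through \cite{Dra}. Representation-finiteness is obtained from the Second
Brauer-Thrall Theorem, whose proof involves multiplicative bases and covering
theory (see \cite{Bo}). That theorem is also the source of finiteness in the
recent study of selforthogonal algebras \cite{B+}. It is shown in \cite{MP2} that
an algebra with only finitely many bricks that are not $\tau$-rigid has only
finitely many bricks. This gives another route to finiteness, by way of
$\tau$-tilting fans and infinite semibricks.

\medskip

We need none of these results. Our tools are the first properties of almost
split sequences, Voigt's Lemma, Dickson's Lemma and a count of orbit dimensions.
When $\ind(A)=\brick(A)$, three observations do the work.
\begin{itemize}
\item An irreducible map is injective or surjective, so an indecomposable has no
nonzero map to the middle term of the almost split sequence ending at it. Hence
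it is $\tau$-rigid (Lemma \ref{Lem:bricks to rigid}).
\item If $S$ is a minimal left ideal of $A$, then the modules with no submodule
isomorphic to $S$ live over a proper quotient of $A$. By induction, a single
quadratic form then controls all $A$-modules, and $A$ is representation-finite
(Proposition \ref{Prop:finite}).
\item Among the indecomposables that are nonzero at a vertex $i$, the distance
from the projective $Ae_i$ increases along every irreducible map. This excludes
the cycles in question (Proposition \ref{Prop:distance}).
\end{itemize}
In particular, Dr\"axler's theorem that (1) is equivalent to $\ind(A)=\brick(A)$
is reproved along the way.

\medskip

Several ingredients are borrowed. Lemma \ref{Lem:rigid to bricks} is a shortened
form of the argument of \cite[Proposition 3.3]{MP1}, which is credited there to
Ringel and Crawley-Boevey (see \cite[\S 2]{CB}). Non-bricks of least length are
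also analyzed in \cite{C+}, where finiteness is proved for algebras whose
indecomposables are determined by their composition factors. Lemma
\ref{Lem:roots} is due to Drozd \cite{Dro}, and the orbit count is the argument of
Tits (see \cite{Ga1}). Viewing modules as extensions in order to induct on the
algebra is a classical device from the work on the Brauer-Thrall conjectures
(see \cite{Ri}). The quivers of Section \ref{Section:directed} are the hammocks of
Brenner \cite{Br} and Ringel-Vossieck \cite{RV}, and our induction along meshes
is modelled on the construction of preprojective components \cite{BL}. We have
not had access to \cite{Dra}, whose results we quote from \cite{MP1}, and we claim
no priority over it for any individual lemma.

\section{Preliminaries and notation}\label{Section:prelim}

For $i\in Q_0$, let $e_i$ be the corresponding idempotent and $P_i=Ae_i$. The
functor $M\mapsto e_iM\simeq\Hom_A(P_i,M)$ is exact. A morphism $f:M\to N$ is
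\emph{nonzero at $i$} if $f(e_iM)\neq0$. An \emph{$i$-cycle} is a sequence
\[
M_0\xrightarrow{f_1}M_1\xrightarrow{f_2}\cdots\xrightarrow{f_t}M_t=M_0
\qquad(t\geq1)
\]
of non-isomorphisms between indecomposables, each of them nonzero at $i$. Thus
$A$ is locally representation-directed if it has no $i$-cycle for any $i\in Q_0$.

\subsection{Standard facts}
The first three statements below are in \cite[Chapter IV]{ASS}. For the fourth,
see \cite{Ga2}.

\begin{itemize}
\item[(F1)] By the Auslander-Reiten formula, $\Ext^1_A(M,N)$ is dual to a quotient
of $\Hom_A(N,\tau M)$. So if $\Hom_A(L,\tau M)=0$, then $\Ext^1_A(M,N)=0$ for
every quotient $N$ of $L$. In particular, $\tau$-rigid modules are rigid.

\item[(F2)] An irreducible map is injective or surjective, but not both. Each
indecomposable $M$ has an exact sequence $0\to\tau M\to E\to M$, which is the
almost split sequence if $M$ is not projective, and has $\tau M=0$ and
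$E=\rad M$ otherwise. An indecomposable $N$ has an irreducible map to $M$ if and
only if it is a summand of $E$. If so, and $M$ is not projective, there is also
an irreducible map $\tau M\to N$.

\item[(F3)] Over a representation-finite algebra, every nonzero non-isomorphism
between indecomposables is a sum of compositions of irreducible maps between
indecomposables.

\item[(F4)] There are only finitely many rigid modules of a given dimension.
Indeed, their orbits in the module variety are open by Voigt's Lemma.
\end{itemize}

\subsection{Quadratic forms}
Let $\N=\{0,1,2,\dots\}$. Dickson's Lemma \cite{Di} says that an infinite subset
of $\N^m$ contains distinct elements $x,y$ with $x\leq y$ in every coordinate. It
yields a quick proof of the following known fact.

\begin{lemma}\label{Lem:roots}
Let $q$ be a quadratic form on $\mathbb{Z}^m$ with $q(x)\geq1$ for all nonzero
$x\in\N^m$. Then $q(x)=1$ has only finitely many solutions in $\N^m$.
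\end{lemma}

\begin{proof}
Otherwise infinitely many solutions are congruent to each other modulo $2$, and
two distinct ones among them satisfy $x\leq y$. Then $u=(y+x)/2$ and $w=(y-x)/2$
are nonzero elements of $\N^m$, and
$2\leq q(u)+q(w)=\frac12\big(q(x)+q(y)\big)=1$, which is absurd.
\end{proof}

\section{Bricks versus $\tau$-rigid modules}\label{Section:bricks}

The first assertion of Theorem \ref{Thm:main} follows from two lemmas, and it
requires no discussion of cycles or of representation type.

\begin{lemma}\label{Lem:bricks to rigid}
If all indecomposables are bricks, then they are all $\tau$-rigid.
\end{lemma}

\begin{proof}
Let $X$ be indecomposable, and take $0\to\tau X\to E\to X$ as in (F2). Suppose
that $h:X\to N$ is a nonzero map to an indecomposable summand $N$ of $E$, and let
$g:N\to X$ be irreducible. If $g$ is injective, then $gh\in\End_A(X)$ is nonzero
and not surjective. If $g$ is surjective, then $hg\in\End_A(N)$ is nonzero and not
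injective. Both are impossible, as $X$ and $N$ are bricks. Hence $\Hom_A(X,E)=0$,
and so $\Hom_A(X,\tau X)=0$.
\end{proof}

\begin{lemma}\label{Lem:rigid to bricks}
If all bricks are $\tau$-rigid, then all indecomposables are bricks.
\end{lemma}

\begin{proof}
Suppose that $X$ is an indecomposable non-brick of least dimension. Among its
nonzero non-invertible endomorphisms, choose $\varphi$ whose image $B$ has least
dimension. Since $\varphi$ is nilpotent, minimality gives $\varphi(B)=0$. So
$\varphi$ induces a map $X/B\to B$, which is nonzero on some indecomposable
summand $C$ of $X/B$. The composition
\[
X\twoheadrightarrow X/B\twoheadrightarrow C\longrightarrow B\hookrightarrow X
\]
is nonzero and non-invertible, so $C\to B$ is surjective by minimality. As
$\dim C<\dim X$, the module $C$ is a brick, hence $\tau$-rigid, and (F1) gives
$\Ext^1_A(C,B)=0$. The inclusion $C\to X/B$ therefore lifts to $X$. The lift is a
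section of $X\twoheadrightarrow C$, contrary to the indecomposability of $X$.
\end{proof}

\begin{theorem}\label{Thm:two of three}
If two of the sets $\ind(A)$, $\brick(A)$ and $\itr(A)$ agree, or if all bricks
are $\tau$-rigid, then the three sets are equal.
\end{theorem}

\begin{proof}
If $\itr(A)$ equals one of the other two sets, then all bricks are $\tau$-rigid.
By Lemma \ref{Lem:rigid to bricks}, we thus have $\ind(A)=\brick(A)$ in every
case. Now apply Lemma \ref{Lem:bricks to rigid}.
\end{proof}

\section{Representation-finiteness}\label{Section:finite}

The next proposition takes the place of the Second Brauer-Thrall Theorem.

\begin{proposition}\label{Prop:finite}
If $\ind(A)=\brick(A)$, then $A$ is representation-finite.
\end{proposition}

\begin{proof}
All indecomposables are rigid, by Lemma \ref{Lem:bricks to rigid}. By (F4) and the
Krull-Schmidt theorem, there are only finitely many modules of each dimension.
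It thus suffices to bound the dimensions of the indecomposables. The hypothesis
passes to quotient algebras, so we may argue by induction on $\dim A$, starting
from the zero algebra.

Let $S$ be a minimal left ideal of $A$. If $\Hom_A(S,V)=0$, then $SV=0$, because
$s\mapsto sv$ is $A$-linear for each $v\in V$. Such a $V$ is a module over the
proper quotient $A/SA$. By induction, only finitely many indecomposables
$V_1,\dots,V_r$ satisfy $\Hom_A(S,V_j)=0$. For $x=(x_0,\dots,x_r)\in\N^{r+1}$, put
$T_x=S^{x_0}$ and $V_x=V_1^{x_1}\oplus\cdots\oplus V_r^{x_r}$. Then
\[
q(x)=\dim\End_A(T_x)+\dim\End_A(V_x)-\dim\Ext^1_A(V_x,T_x)
\]
defines an integral quadratic form.

\medskip

\emph{We have $q(x)\geq1$ for all nonzero $x\in\N^{r+1}$.}
The group $G=\Aut(T_x)\times\Aut(V_x)$ acts on the vector space
$\Ext^1_A(V_x,T_x)$ by $(a,b)\cdot\xi=a\xi b^{-1}$. Since $\Hom_A(T_x,V_x)=0$, an
isomorphism between the middle terms of two extensions preserves $T_x$, so the
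two extensions lie in one orbit. There are only finitely many possible middle
terms, hence finitely many orbits, and one orbit is dense. The scalars
$(\lambda,\lambda)$ act trivially, so $\dim\Ext^1_A(V_x,T_x)\leq\dim G-1$, as
claimed.

\medskip

\emph{Each indecomposable $M$ is an extension of $V_x$ by $T_x$ for some $x$ with
$q(x)=1$.}
Let $T$ be the sum of the submodules of $M$ isomorphic to $S$. Since
$\Ext^1_A(S,S)=0$, we have $\Hom_A(S,M/T)=0$. So $T\simeq T_x$ and $M/T\simeq V_x$
for some $x\neq0$, and $M$ is the middle term of some $\xi\in\Ext^1_A(V_x,T_x)$.
Consider the linear map
\[
\End_A(T_x)\times\End_A(V_x)\longrightarrow\Ext^1_A(V_x,T_x),
\qquad (a,b)\longmapsto a\xi-\xi b .
\]
A pair in its kernel is induced by an endomorphism of $M$. As $M$ is a brick, the
kernel is one-dimensional. Hence $q(x)\leq1$, and so $q(x)=1$.

\medskip

By Lemma \ref{Lem:roots}, only finitely many $x$ occur in this way. Therefore
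$\dim M=\dim T_x+\dim V_x$ is bounded.
\end{proof}

\section{Local directedness}\label{Section:directed}

Until the end of the proof of Proposition \ref{Prop:distance}, we assume that
$\ind(A)=\brick(A)$, so that $A$ is representation-finite. We fix $i\in Q_0$ and
write $e=e_i$ and $P=P_i$. Since $P$ is a brick, $eAe=ke$, and hence $e\rad P=0$.

\begin{lemma}\label{Lem:thin}
If $M$ is indecomposable and $e(\tau M)=0$, then $\dim eM\leq1$.
\end{lemma}

\begin{proof}
Suppose that $\dim eM\geq2$, and let $0\neq x\in eM$. The submodule $Ax$ satisfies
$eAx=kx$, so $M/Ax\neq0$. It is a quotient of $P$, and $\Hom_A(P,\tau M)=0$, so
$\Ext^1_A(M,Ax)=0$ by (F1). Thus every map $M\to M/Ax$ lifts to an endomorphism of
the brick $M$, and is therefore a scalar multiple of the projection.

It follows that $M/Ax$ is a brick. It also follows that every nonzero map
$M\to M/Ax$ has kernel $Ax$, so the isomorphism class of $M/Ax$ determines $Ax$,
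and with it the line $kx=eAx$. The infinitely many lines in $eM$ thus give
infinitely many non-isomorphic bricks, a contradiction.
\end{proof}

Let $H$ be the quiver whose vertices are the indecomposables $M$ with $eM\neq0$,
with an arrow $N\to M$ whenever there is an irreducible map from $N$ to $M$.
Suppose that $f:N\to M$ is a non-isomorphism between indecomposables which is
nonzero at $i$. By (F3), some composition of irreducible maps from $N$ to $M$ is
nonzero at $i$, and every module that it passes through is then a vertex of $H$.
Therefore:
\begin{equation}\label{Eq:path}
\text{any such $f$ yields a path of positive length from $N$ to $M$ in $H$.}
\end{equation}
Each vertex $M\neq P$ of $H$ receives such a map from $P$. Hence we can define
$d_i(M)=d(M)$ as the length of a shortest path from $P$ to $M$ in $H$, with
$d(P)=0$.

\begin{proposition}\label{Prop:distance}
We have $d(N)<d(M)$ for every arrow $N\to M$ of $H$. Consequently, there is no
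$i$-cycle in $\modu A$.
\end{proposition}

\begin{proof}
We use induction on $d(M)$. Take $0\to\tau M\to E\to M$ as in (F2). If $d(M)=0$,
then $M=P$ and $eE=e\rad P=0$, so no arrow of $H$ ends at $M$.

Let $d(M)>0$, and choose an arrow $L\to M$ with $d(L)=d(M)-1$. We may assume that
$N\not\simeq L$. Then $L\oplus N$ is a summand of $E$, so
\[
\dim e(\tau M)+\dim eM\ \geq\ \dim eE\ \geq\ 2 .
\]
By Lemma \ref{Lem:thin}, this forces $e(\tau M)\neq0$. Thus $\tau M$ is a vertex of
$H$, and by (F2) there are arrows $\tau M\to L$ and $\tau M\to N$. The induction
hypothesis applies to the first of them and gives $d(\tau M)<d(L)$. Hence
\[
d(N)\ \leq\ d(\tau M)+1\ \leq\ d(L)\ <\ d(M).
\]
Finally, by \eqref{Eq:path}, the function $d$ would strictly increase along each
map of an $i$-cycle, which is impossible.
\end{proof}

We now drop the standing assumption and finish the proof of Theorem
\ref{Thm:main}.

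\begin{theorem}\label{Thm:characterization}
Conditions $(1)$--$(4)$ of Theorem \ref{Thm:main} are equivalent, and they imply
that $A$ is representation-finite.
\end{theorem}

\begin{proof}
Assume (1). A nonzero non-invertible endomorphism of an indecomposable would be
nonzero at some vertex $i$, and would form an $i$-cycle of length one. So
$\ind(A)=\brick(A)$, and (3) holds by Theorem \ref{Thm:two of three}. Conversely,
(3) implies representation-finiteness by Proposition \ref{Prop:finite}, and
implies (1) by Proposition \ref{Prop:distance}.

If (3) holds, the domain and codomain of $\Psi$ agree, and $\rad\End_A(X)=0$ for
each $X$ in the domain. This gives (4). Clearly (4) implies (2), and (2) implies
(3) by Theorem \ref{Thm:two of three}.
\end{proof}

For completeness, we also derive the description by torsion classes given in
\cite[Corollary 4.4]{MP1}. Here $\Fac(X)$ consists of the quotients of finite
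direct sums of copies of $X$.

\begin{corollary}\label{Cor:torsion}
The algebra $A$ is locally representation-directed if and only if each torsion
class in $\modu A$ equals $\Fac(X)$ for a $\tau$-rigid module $X$ which is a direct
sum of bricks.
\end{corollary}

\begin{proof}
Over a representation-finite algebra, each torsion class is functorially finite,
hence equal to $\Fac(X)$ for some $\tau$-rigid $X$ by \cite[Theorem 2.7]{AIR}. So
the forward implication follows from Theorem \ref{Thm:main}.

Conversely, let $B$ be a brick, and write the smallest torsion class containing
$B$ as $\mathcal{T}=\Fac(X)$, with $X$ as in the statement. Every nonzero
$U\in\mathcal{T}$ satisfies $\Hom_A(B,U)\neq0$, since otherwise
$\{Y\mid\Hom_A(Y,U)=0\}$ would be a torsion class containing $B$ but not $U$.
Choose a nonzero map $f:X'\to B$, where $X'$ is a brick summand of $X$. Its image
lies in $\mathcal{T}$, so it receives a nonzero map from $B$. As $B$ is a brick,
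$f$ is surjective. There is also a nonzero map $g:B\to X'$. Then $gf\neq0$ is
invertible, and $B\simeq X'$ is $\tau$-rigid. Thus condition (2) holds.
\end{proof}

We close with an example showing that the functions $d_i$ cannot in general be
replaced by one function independent of $i$.

\begin{example}
Let $Q$ be the oriented cycle on two vertices, and let $I$ be generated by the
paths of length two (compare \cite[Example 4.5]{MP1}). The indecomposables are the
simples $S_1,S_2$ and the projectives $P_1,P_2$, and all four are bricks. The
Auslander-Reiten quiver is the cycle $P_1\to S_1\to P_2\to S_2\to P_1$. The quiver
$H$ is $P_1\to S_1\to P_2$ for $i=1$, and $P_2\to S_2\to P_1$ for $i=2$. Hence
$d_1(P_1)<d_1(P_2)$, whereas $d_2(P_2)<d_2(P_1)$.
\end{example}

\end{document}
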